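\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[$p$-Solvability by the Sum of Element Orders]{Sharp Criteria for $p$-Solvability of a Finite\\ Group by the Sum of Element Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60, 20D05, 20D10}
\keywords{Sum of element orders, $p$-solvable group, composition factor.}

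\begin{abstract}
Write $\psi(G)$ for the sum of the element orders of a group $G$ of order $n$. Baniasad Azad and Khosravi showed that $\psi(G)>211\psi(C_n)/1617$ forces $G$ to be solvable. For every prime $p$ we determine the least constant $c_p$ such that $\psi(G)>c_p\psi(C_n)$ forces $G$ to be $p$-solvable, together with all extremal groups. Their theorem is the case $p=2$. We also obtain the exact upper bound for $\psi(G)/\psi(C_n)$ when $G$ has a prescribed composition factor which is $\PSL(2,q)$, an alternating group, or a group of Lie type of large order compared with its rank.
\end{abstract}

\maketitle

\section{\bf Introduction}
For a finite group $G$ put $\psi(G)=\sum_{g\in G}o(g)$ and $\psi'(G)=\psi(G)/\psi(C_{|G|})$, where $C_n$ is cyclic of order $n$. Amiri, Jafarian Amiri and Isaacs \cite{AJI} proved that $\psi'(G)<1$ unless $G$ is cyclic. Herzog, Longobardi and Maj \cite{HLM2} showed that $\psi'(G)\geq 1/6.68$ implies solvability, and conjectured that the true threshold is $\psi'(A_5)=211/1617$. Baniasad Azad and Khosravi \cite{BK} proved this. Bahri, Khosravi and Akhlaghi \cite{BKA} then showed that the non-solvable groups on the threshold are the groups $A_5\times C_m$ with $\gcd(m,30)=1$. Criteria for $p$-solvability with $p=7$ and $p=11$, in terms of the related ratio $\psi(G)/|G|^2$, appear in \cite{BK2}. For recent work on groups with large $\psi'$, see \cite{PS}.

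We find the threshold for $p$-solvability for all primes. Define
\[ c_p=\max\{\psi'(\PSL(2,q)) : q\geq4 \text{ a prime power},\ p\mid q^3-q\}. \]
Lemma \ref{psl} gives a formula for these numbers, and a bound which reduces the maximum to a finite one.

\begin{thmA}
Let $p$ be a prime, and suppose that $G$ has $s$ non-Abelian composition factors of order divisible by $p$, counted with multiplicity. Then $\psi'(G)\leq c_p^{\,s}$. In particular, if
\[\psi(G)>c_p\,\psi(C_{|G|}),\]
then $G$ is $p$-solvable. A group $G$ which is not $p$-solvable satisfies $\psi'(G)=c_p$ if and only if $G\cong\PSL(2,q)\times C_m$, where $q$ attains the above maximum and $\gcd(m,q^3-q)=1$.
\end{thmA}

Since $c_2=211/1617$, this contains the theorems of \cite{BK} and \cite{BKA}, neither of which is used in the proof. We shall see that $c_p=p^{-2+o(1)}$, and that the maximum is attained at $q=p$ for almost all primes, though not for $p=17$.

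The next theorem says that many other simple groups have the extremal property of $A_5$.

\begin{thmB}
Let $S$ be $\PSL(2,q)$ with $q\geq4$, or $A_n$ with $n\geq5$, or a simple group of Lie type whose order is sufficiently large in terms of its rank. If $S$ is a composition factor of $G$, then
\[\psi'(G)\leq\psi'(S),\]
with equality if and only if $G\cong S\times C_m$ and $\gcd(m,|S|)=1$.
\end{thmB}

We have not been able to decide whether Theorem B holds for all non-Abelian simple groups. In general we locate the best constant to within nine per cent.

\begin{thmC}
If $S$ is any non-Abelian composition factor of $G$, then
\[\psi'(G)<1.09\,\max\{\psi'(A): S\leq A\leq \Aut(S)\}.\]
\end{thmC}

The function $\psi'$ can be larger on a group than on a quotient (Remark \ref{quot}), so one cannot simply pass to quotients. Our main tool is an inequality for cosets which can be iterated along a normal series (Lemma \ref{coset}). It refines the bound $\psi(G)\leq\psi(G/N)|N|^2$ of \cite[Proposition 2.6]{HLM2}, as well as \cite[Corollary B]{AJI}.

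We use the classification of finite simple groups, and standard data on their orders, automorphisms, multipliers and maximal tori \cite{Carter, Atlas, GLS}. The following known results will also be needed.

\begin{lemma}\cite{HLM1}\label{711}
Every non-cyclic group $G$ satisfies $\psi'(G)\leq7/11$.
\end{lemma}

\begin{lemma}\cite[Lemma 2.1]{AJ}\label{direct}
For groups $G$ and $H$ of coprime orders, $\psi(G\times H)=\psi(G)\psi(H)$.
\end{lemma}

\begin{lemma}\cite[Section 2]{GMPS}\label{meo}
In a simple classical group of untwisted rank $\ell$ with field parameter $q$, all elements have order at most $q^{\ell+1}/(q-1)$.
\end{lemma}

A Steinberg endomorphism $F$ has \emph{level} $q$ if its eigenvalues on the character group of an $F$-stable maximal torus have absolute value $q$. This is the usual field parameter, except for the Suzuki and Ree groups, where it is its square root.

\begin{lemma}\cite[Chapters 3 and 6]{Carter}\label{tori}
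Let $\bG$ be a connected reductive algebraic group of rank $\ell$ with a Steinberg endomorphism $F$ of level $q$. Each semisimple element of $\bG^F$ lies in an $F$-stable maximal torus $\bT$, and $|\bT^F|\leq(q+1)^\ell$. The number of $F$-stable maximal tori equals the number of unipotent elements of $\bG^F$.
\end{lemma}

\begin{notation}
The mean over a finite set $X$ is written $\E_{g\in X}$, and $\bar o(G)=\psi(G)/|G|$. For positive integers $m$ and $k$, let $m_{k'}$ be the largest divisor of $m$ prime to $k$, and let $m_k=m/m_{k'}$. Put
\[ \theta(m)=\frac{\psi(C_m)}{m^2},\qquad \rho(m)=\prod_{p\mid m}\Big(1+\frac1p\Big),\]
\[ f_m(k)=k\,\theta(m_{k'}),\qquad \gamma_m(k)=\frac{\theta(mk)}{\theta(k)}. \]
The function $\theta$ is multiplicative, and $\theta(p^a)=(p+p^{-2a})/(p+1)$. So, with respect to divisibility, $\theta$ is strictly decreasing and $f_m$ is increasing. Note that $\psi'(G)=\bar o(G)/(|G|\theta(|G|))$.
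\end{notation}

\section{\bf Preliminary Results}

\begin{lemma}\label{arith}
Let $j,m,u$ be positive integers, and put $\delta_p=1-\theta(m_p)$.
\begin{itemize}
\item[(a)] $1\leq\rho(u)\theta(u)<5/4$. If $4\mid u$, then $\rho(u)\theta(u)<1.09$.
\item[(b)] If $T$ is an Abelian group with Sylow subgroups $T_p$, then
\[\E_{g\in T}f_m(o(g))=\bar o(T)\prod_{p\mid m}\Big(1-\frac{\delta_p}{\psi(T_p)}\Big).\]
For $T=C_u$ the product equals $\gamma_m(u)$. Hence $\gamma_m(j)\leq\gamma_m(u)$ if $j\mid u$, and $\theta(m)<\gamma_m(u)$ if $\gcd(m,u)>1$.
\item[(c)] If each prime dividing $\gcd(j,m)$ divides $u$, then $f_m(j)\leq j\rho(u)\theta(mu)$.
\item[(d)] If no prime divisor of $u$ exceeds $j$, then $\rho(u)\leq\sqrt{j+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\rho(u)\theta(u)=\prod_{p^a\| u}(1+p^{-2a-1})<\zeta(3)$. If $4\mid u$, the product is less than $\frac{33}{32}\cdot\frac78\zeta(3)$.

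(b) Both sides factor over the primes. In a $p$-group, $f_{m_p}(o(g))$ is $o(g)$ for $g\neq1$ and $1-\delta_p$ for $g=1$. Moreover, if $m_p=p^b$, then
\[\frac{\theta(p^{a+b})}{\theta(p^a)}=1-\frac{1-p^{-2b}}{p^{2a+1}+1}=1-\frac{\delta_p}{\psi(C_{p^a})}.\]

(c) Compare $\theta(m_{j'})$ with $\rho(u)\theta(mu)$. A prime not dividing $u$ contributes equally to both. A prime dividing $u$ contributes at most $1$ to the former and at least $1$ to the latter.

(d) This is clear for $j\leq3$. It follows for larger primes by induction, since $(1+1/p)^2\leq(p+1)/(p-1)$.
\end{proof}

Let $S$ be a non-Abelian simple group, so that $4$ divides $|S|$. We view $X\in\Out(S)$ as a coset of $S$ in $\Aut(S)$. If $X$ has order $k$ and $\gcd(m,k)=1$, define
\[ \mu(X)=\E_{g\in X}\,o(g^k),\qquad R(X,m)=\frac{\E_{g\in X}f_m(o(g^k))}{|S|\,\theta(m|S|_{k'})}. \]
Let $c(S)$ be the supremum of all the numbers $R(X,m)$. For an arbitrary group $N$, let $c(N)$ be the product of $c(S)$ over its non-Abelian composition factors $S$, with multiplicity.

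We have $R(S,1)=\psi'(S)$, and Lemma \ref{arith}(a),(c) gives
\begin{equation}\label{crude}
R(X,m)\leq\frac{\mu(X)\rho(|S|_{k'})}{|S|}\leq1.09\,R(X,1).
\end{equation}
The first inequality shows that
\begin{equation}\label{crude2}
\frac{R(X,m)}{\psi'(S)}\leq1.09\,\frac{\mu(X)}{\bar o(S)},\quad\text{with $0.73$ in place of $1.09$ if $k$ is even.}
\end{equation}
Also, $R(X,m)<\psi'(S)$ is equivalent to
\begin{equation}\label{goal}
\E_{g\in X}f_m(o(g^k))<\frac{\gamma\,\bar o(S)}{\theta(|S|_k)},\qquad\text{where }\gamma=\gamma_m(|S|).
\end{equation}

\begin{lemma}\label{coset}
Let $N\unlhd G$, let $xN$ have order $k$ in $G/N$, and let $m\geq1$. Define $\lambda=\lambda(xN,m)$ by
\[\E_{g\in xN}f_m(o(g))=\lambda\,|N|\,f_{m|N|}(k).\]
\begin{itemize}
\item[(a)] If $N$ is elementary Abelian, then $\lambda\leq1$. If it is also non-cyclic, then $\lambda\leq3/4$.
\item[(b)] If $N=S$ is non-Abelian simple and $x$ induces $X\in\Out(S)$, then $\lambda\leq R(X,m_{k'})$. This is strict if $X=S$ and $\gcd(k,|S|)>1$.
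\item[(c)] In all cases $\lambda\leq c(N)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $|N|=p^a$. The orders of the elements of $xN$ divide $pk$. By Lemma \ref{arith}(c),
\[f_m(pk)=kf_{m_{k'}}(p)\leq(p+1)k\,\theta(m_{k'}|N|)\leq(p+1)f_{m|N|}(k).\]
So $\lambda\leq(p+1)/p^a\leq3/4$ if $a\geq2$. Let $a=1$. If $p\mid k$, then $f_m(pk)=pf_{mp}(k)$. If $p\nmid k$, then the $p'$-part of $x$ is an element of order $k$ in $xN$, and the mean is at most
\[\tfrac1pf_m(k)+\tfrac{p-1}pf_m(pk)=pf_{mp}(k).\]
Here we used the identity $\theta(p^b)/p+p-1=p\,\theta(p^{b+1})$.

(b) More generally, let $N=S_1\times\dots\times S_t$, where $x$ permutes the factors $S_i\cong S$ cyclically. Then $t\mid k$. For $g\in xN$, let $h$ be the automorphism of $S_1$ induced by $g^t$. All these automorphisms lie in one coset $X\in\Out(S)$, whose order $k_0$ divides $k/t$. Replacing $g$ by $yg$ with $y\in S_1$ replaces $h$ by $yh$, so $h$ is uniformly distributed on $X$.

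The element $g^k\in N$ commutes with $g$, so its components all have the same order. Hence $o(g)=k\,o(h^{k/t})$, which divides $k\,o(h^{k_0})$. Therefore
\begin{equation}\label{wreath}
\begin{split}
\E_{g\in xN}f_m(o(g))&\leq k\,R(X,m_{k'})\,|S|\,\theta(m_{k'}|S|_{k_0'})\\
&\leq R(X,m_{k'})\,|S|\,f_{m|S|}(k).
\end{split}
\end{equation}
The last inequality is strict if $|S|_{k_0'}\neq|S|_{k'}$. Taking $t=1$ gives (b).

(c) We may assume that $G=\langle x\rangle N$, and we use induction on $|N|$. Suppose that $1<M<N$ with $M\unlhd G$, and use bars for $G/M$. Averaging first over the cosets of $M$, we get
\[\E_{g\in xN}f_m(o(g))\leq c(M)|M|\,\E_{\bar g\in\bar x\bar N}f_{m|M|}(o(\bar g))\leq c(N)|N|f_{m|N|}(k).\]
So let $N$ be minimal normal. By (a) and (b), we may assume that (\ref{wreath}) applies with $t\geq2$. Lemma \ref{arith}(a) gives $f_{m|S|}(k)\leq\frac54f_{m|N|}(k)$. Also $c(S)|S|\geq\psi'(S)|S|\geq\bar o(S)>\frac54$. Hence $\lambda|N|\leq\frac54c(S)|S|\leq(c(S)|S|)^t=c(N)|N|$.
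\end{proof}

\begin{lemma}\label{chain}
Let $1=N_0\leq\dots\leq N_l=G$ be normal subgroups of $G$. Suppose that $\lambda(Y,|N_{i-1}|)\leq\lambda_i$ for every coset $Y$ of $N_i/N_{i-1}$ in $G/N_{i-1}$. Then $\psi'(G)\leq\lambda_1\cdots\lambda_l$, and equality requires equality for every such coset. In particular, $\psi'(G)\leq c(G)$.
\end{lemma}
\begin{proof}
Put $a_i=|N_i|\,\E_{g\in G/N_i}f_{|N_i|}(o(g))$. Averaging over the cosets $Y$ gives $a_{i-1}\leq\lambda_ia_i$. Finally, $a_0=\bar o(G)$ and $a_l=|G|\theta(|G|)$.
\end{proof}

\begin{lemma}\label{psl}
Let $S=\PSL(2,q)$, where $q\geq4$ is a power of the prime $r$. Put $d=\gcd(2,q-1)$, $t_\pm=(q\pm1)/d$ and $Y=\frac12(t_-\theta(t_-)+t_+\theta(t_+))$.
\begin{itemize}
\item[(a)] $\bar o(S)=Y+d(r-1)/q$, and
\[\psi'(S)\leq\frac{(q+4)\rho(q^3-q)}{q^3-q}\leq\frac{(q+4)\sqrt{q+2}}{q^3-q}.\]
If $q$ is prime, then $\psi'(S)>q^{-2}$.
\item[(b)] $R(X,m)\leq\psi'(S)$, with equality only if $X=S$ and $\gcd(m,|S|)=1$. Thus $c(S)=\psi'(S)$.
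\end{itemize}
\end{lemma}
\begin{proof}
The group $S$ has $q^2-1$ elements of order $r$. Its other non-identity elements are partitioned by $q(q+1)/2$ cyclic subgroups of order $t_-$ and $q(q-1)/2$ of order $t_+$. By Lemma \ref{arith}(b),
\begin{equation}\label{partition}
\E_{g\in S}f_m(o(g))=\frac{t_-\theta(mt_-)+t_+\theta(mt_+)}2+\frac dq\big(f_m(r)-f_m(1)\big).
\end{equation}
Part (a) follows from the case $m=1$, the bounds $\theta(|S|)q/d\leq Y\leq q/d$, and Lemma \ref{arith}(a),(d). For (b) there are three cases.

\textbf{Case 1.} Let $X=S$. Put $m'=m_{r'}$, $\delta=1-\theta(m_r)$ and $\gamma'=\gamma_{m'}(|S|)$. Then $f_m(r)-f_m(1)=\theta(m')(r-1+\delta)$. By Lemma \ref{arith}(b), the right side of (\ref{partition}) is at most
\[\gamma'\Big((1-\delta)Y+\frac dq(r-1+\delta)\Big)=\gamma'\Big(\bar o(S)-\delta\Big(Y-\frac dq\Big)\Big),\]
strictly so if $\gcd(m',|S|)>1$. On the other hand, $\gamma=\gamma'(1-\delta/\psi(C_q))$. Since $Y\geq1$ and $\psi(C_q)\geq11$, we have
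\[Y-d/q\geq Y/2>(Y+2)/11>\bar o(S)/\psi(C_q).\]
So the mean is at most $\gamma\bar o(S)$, and the inequality is also strict if $r\mid m$.

\textbf{Case 2.} Let $q$ be odd and $X=\PGL(2,q)\setminus S$, so that $k=2$ and $m$ is odd. The set $X$ is partitioned by sets $C_{2t}\setminus C_t$ with $t=t_\pm$, and each type covers half of $X$. On such a set the $2$-part of $g^2$ has order $t_2$, and its odd part is uniformly distributed. So the mean of $f_m(o(g^2))$ on this set is $t\theta(t)\gamma_m(t)/\theta(t_2)$. The mean on $X$ is therefore at most $\gamma Y/\theta(|S|_2)$, and (\ref{goal}) holds.

\textbf{Case 3.} Let $X$ have order $e\geq2$ modulo $\PGL(2,q)$, and write $q=q_0^e$. As in \cite{GMPS}, we apply the Lang--Steinberg theorem. If $g\in X$, then some generator of $\langle g\rangle$ is induced by a Steinberg endomorphism of $\PGL_2$ of level $q_0$. Its group of fixed points contains $g^k$ and is isomorphic to $\PGL(2,q_0)$. Hence $\mu(X)\leq q_0+1$.

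We have $\theta(v)\geq v^{-1/4}$ for prime powers $v\neq2,4$, and $\theta(v)\geq\frac78v^{-1/4}$ for $v=2,4$. So $\bar o(S)>\frac78t_-^{3/4}$. This exceeds $1.09(q_0+1)$ if $e\geq3$. It exceeds $0.73(q_0+1)$ if $e=2$ and $q_0\geq4$. For $q=4,9$ we have $\bar o(S)>3>0.73(q_0+1)$. Since $e\mid k$, the result follows from (\ref{crude2}).
\end{proof}

\begin{lemma}\label{other}
Let $S$ be a non-Abelian simple group not isomorphic to any $\PSL(2,q)$, and let $p$ be the largest prime dividing $|S|$. Then $c(S)\leq p^{-2}$.
\end{lemma}
\begin{proof}
Let $M$ be an upper bound for the element orders of $S$, so that $p\leq M$. By (\ref{crude}), it suffices to show that $p^2M\rho(|S|)\leq|S|$. By Lemma \ref{arith}(d), this follows from
\begin{equation}\label{size}
p^2M\sqrt{p+1}\leq|S|.
\end{equation}
\begin{itemize}
\item Let $S=A_n$ with $n\geq7$. The product of the parts of a partition of $n$ is at most $3^{n/3}$, and $n^23^{n/3}\sqrt{n+1}\leq n!/2$.

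\item Let $S$ be sporadic or the Tits group. The bounds $p\leq71$ and $M=119$ give (\ref{size}) if $|S|>6\cdot10^6$. For the remaining groups $M_{11}$, $M_{12}$, $J_1$, $M_{22}$, $J_2$, take $M=11,11,19,11,15$, respectively.

\item Let $S$ be classical of untwisted rank $\ell\geq2$, and take $M=q^{\ell+1}/(q-1)$ by Lemma \ref{meo}. If $\ell\geq3$ and $(\ell,q)\neq(3,2)$, then
\[M^3\sqrt{M+1}<12q^{7\ell/2}\leq q^{\ell^2+2\ell-1}/3\leq|S|.\]
If $(\ell,q)=(3,2)$, then $16^3\sqrt{17}<20160\leq|S|$. If $\ell=2$ and $q\geq7$, then $M^3\sqrt{M+1}\leq q^3(q^2-1)(q^3-1)/3\leq|S|$.

For $\ell=2$ and $3\leq q\leq5$, the inequality $M^3\sqrt{M+1}\leq|S|$ fails only for $\PSU(3,3)$, $\PSL(3,4)$, $\PSU(3,5)$ and $\PSL(3,3)$. The first three satisfy (\ref{size}) with $p=7$ and $M=12$. For the last, $p=M=13$ gives $p^2M\rho(|S|)=4732<5616$.

\item Let $S$ be exceptional of Lie type, of level $q$ and characteristic $r$. For a Suzuki group take $M=q^2+\sqrt2q+1$, where $q^2\geq8$. Otherwise put $N=(q+1)^\ell$. A unipotent matrix of size $D$ has order less than $rD$. So, by Lemma \ref{tori}, we have $p\leq N$ and may take $M=rDN$. Here $D=8$ for types $G_2$, ${}^2G_2$, ${}^3D_4$, and $D=248$ for the others. The order formulae give $rDN^3\sqrt{N+1}\leq|S|$. (The groups $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ have been treated or excluded already.) \qedhere
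\end{itemize}
\end{proof}

The bound in Lemma \ref{psl}(a) decreases to zero and is less than $0.1$ for $q\geq7$. Hence $c_p$ is well defined, and $c_2=c_3=c_5=211/1617$. Lemmas \ref{psl} and \ref{other} now give
\begin{equation}\label{all}
c(S)\leq 211/1617\quad\text{for every non-Abelian simple group }S.
\end{equation}

\begin{lemma}\label{reduce}
Let $S$ be a non-Abelian simple group. Suppose that $R(X,m)<\psi'(S)$ whenever $(X,m)\neq(S,1)$ and $m$ divides the order of the Schur multiplier of $S$. Then the conclusion of Theorem B holds for $S$. In particular, it holds for $S=\PSL(2,q)$.
\end{lemma}
\begin{proof}
Let $S$ be a composition factor of $G$. By (\ref{crude}), $c(S)\leq1.09\psi'(S)$. If $G$ has a second non-Abelian composition factor or a non-cyclic Abelian chief factor, then Lemmas \ref{coset} and \ref{chain} and (\ref{all}) give
\[\psi'(G)\leq\tfrac34c(S)<\psi'(S).\]

Suppose that it has neither. Let $K$ be the last term of the derived series of $G$, and let $Z$ be the solvable radical of $K$. Then $K/Z\cong S$. The chief factors of $G$ inside $Z$ are cyclic, so $K$ centralizes them. As $K$ is perfect, Gr\"un's lemma gives $Z=Z(K)$. Thus $|Z|$ divides the order of the multiplier of $S$. Lemma \ref{chain} applies to $1\leq Z\leq K\leq G$ with the constants $1,\psi'(S),1$, and gives $\psi'(G)\leq\psi'(S)$.

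Assume that equality holds, and apply Lemma \ref{coset}(b). The trivial coset of $K/Z$ shows that $Z=1$. The other cosets show that $G$ induces only inner automorphisms on $K$, and that all elements of $G/K$ have order prime to $|S|$. So $G\cong S\times C$ with $\gcd(|C|,|S|)=1$. For such a product $\psi'(G)=\psi'(S)\psi'(C)$ by Lemma \ref{direct}, and $\psi'(C)=1$ exactly when $C$ is cyclic.

The last assertion follows from Lemma \ref{psl}(b), since every prime dividing the order of the multiplier divides $|S|$.
\end{proof}

For alternating groups we must compare the mean orders $E_+$ and $E_-$ of the even and the odd permutations in $S_n$. Singh \cite{Singh2} has shown that $E_-/E_+\to1$, and his computations \cite{Singh1} indicate that $E_-<2E_+$ for all $n\geq3$. We need a bound proved for every degree.

\begin{lemma}\label{perm}
If $n\geq5$, then $E_-\leq3E_+-4$.
\end{lemma}
\begin{proof}
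Choose $g\in S_n$ uniformly. In the classical way, reveal its cycles one at a time, always taking the cycle through the least unseen point. At a given stage, let $u$ be the number of unseen points, let $L$ be the least common multiple of the lengths seen so far, and put $y_j=j/\gcd(j,L)$. The unseen part of $g$ is uniform in $S_u$. So the next length $j$ is uniform in $\{1,\dots,u\}$, and this step increases $L$ by $L(y_j-1)$. The sum of all the increases is $o(g)-1$.

Call a step \emph{early} if $j\leq u-2$, and let $a$ be the expected total increase in early steps. Let $b_+$ and $b_-$ be the contributions of even and of odd $g$ to the expected total increase in the other steps. After an early step the sign of $g$ is still uniform, so
\[E_\pm=1+a+2b_\pm.\]
The first step alone gives $b_+\geq1-2/n$. We claim that $b_-\leq a+1-1/n$. This gives $3E_+-E_-\geq6-10/n\geq4$, as required.

At a stage with $u\geq2$, there is exactly one $w\in\{u-1,u\}$ such that $g$ is odd if its unseen part is a $w$-cycle (with one fixed point when $w=u-1$). For $w\geq2$ this event has conditional probability $1/w$. Its conditional contribution to $b_-$, which we call the \emph{yield} of the stage, is
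\[L(y_w-1)/w\leq L(1-1/y_w).\]
This also holds for $w=1$. The yield of the initial stage is at most $1-1/n$.

If $w=u$, put $v=u-1$ and $J=\{1,\dots,u-2\}$. If $w=u-1$, put $v=u$ and $J=\{2,\dots,u-2\}$. In both cases $J$ is invariant under $j\mapsto v-j$. Since the sign is determined by the number of cycles, a step of length $j\in J$ changes $w$ into $v-j$.

The only early step not in $J$ is the step $j=1$ when $w=u-1$. The event defining the yield of the resulting stage is already counted in the yield of the present stage. Two such steps cannot be consecutive. Hence $b_-$ is at most the initial yield plus the expected total yield of the stages reached by steps in $J$.

The numbers $y_i$ do not increase when $L$ is replaced by a multiple. So, from a given stage, the steps in $J$ lead to an expected yield of at most
\[\frac Lu\sum_{j\in J}y_j\Big(1-\frac1{y_{v-j}}\Big)\leq\frac Lu\sum_{j\in J}(y_j-1),\]
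because $y_j/y_{v-j}+y_{v-j}/y_j\geq2$. The right side is the conditional contribution of the given stage to $a$. Summing over the stages proves the claim.
\end{proof}

\section{\bf Proofs of the Theorems}

\begin{proof}[Proof of Theorem A]
Let $S$ be a non-Abelian simple group of order divisible by $p$. If $S\cong\PSL(2,q)$, then $c(S)=\psi'(S)\leq c_p$. Otherwise put $p_1=\max\{p,5\}$. The largest prime divisor of $|S|$ is at least $p_1$, so Lemmas \ref{other} and \ref{psl}(a) give
\[c(S)\leq p_1^{-2}<\psi'(\PSL(2,p_1))\leq c_p.\]
By Lemma \ref{chain} and (\ref{all}), $\psi'(G)\leq c(G)\leq c_p^{\,s}$.

If $s\geq1$ and $\psi'(G)=c_p$, it follows that $G$ has a composition factor $\PSL(2,q)$ with $q$ attaining the maximum. The description of the equality case now follows from Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We verify the hypothesis of Lemma \ref{reduce} for the remaining groups. Thus $m$ divides the order of the multiplier, $(X,m)\neq(S,1)$, and we must prove (\ref{goal}).

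\textbf{Case (I).} Let $S=A_n$. As $A_5$ and $A_6$ are of type $\PSL(2,q)$, we may assume that $n\geq7$. Then $\Aut(S)=S_n$, and $m\mid2$ unless $n=7$, when $m\mid6$. All element orders in $S_n$ are at most $3^{n/3}$, and $2|S|_2^2\geq2^n$.
\begin{itemize}
\item Let $X=S$ and $m>1$. The odd member $v$ of $\{n-1,n\}$ is prime to $m$, and the $v$-cycles form a proportion $2/v$ of $S$. So
\[\E_{g\in S}f_m(o(g))\leq\bar o(S)-2(1-\theta(m))\leq\bar o(S)-4/9.\]
By Lemma \ref{arith}(b), $1-\gamma\leq\sum_{p\mid m}1/(p|S|_p^2)$. Hence $(1-\gamma)\bar o(S)$ is at most $3^{n/3}2^{-n}$ if $n\geq8$, and at most $7(2^{-7}+3^{-5})$ if $n=7$. Both numbers are less than $4/9$.

\item Let $X=S_n\setminus A_n$ and $m=1$. By Lemma \ref{perm},
\[\mu(X)\theta(|S|_2)\leq\tfrac13E_-(1+2^{-n})\leq\tfrac13\big(3E_+-4+3^{n/3}2^{-n}\big)<\bar o(S).\]

\item Let $X=S_7\setminus A_7$ and $m=3$. Then $\mu(X)\leq6$ and $\bar o(S)=12601/2520>5$, so (\ref{crude2}) applies.
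\end{itemize}

\textbf{Case (II).} Let $S$ be the derived subgroup of $\tilde S=\bG^F$. Here $\bG$ is a simple adjoint algebraic group of rank $\ell$ in characteristic $r$, and $F$ has level $q$. We assume that $q$ is large. The word ``bounded'' and all implied constants refer to bounds depending only on $\ell$.

The multiplier of $S$ has order $d=[\tilde S:S]$, which is bounded and prime to $r$. For $p\mid d$ the Sylow $p$-subgroups of $S$ are non-cyclic, since cyclic groups have trivial multiplier. We begin with three observations.

(i) \emph{If a connected reductive group of rank $\ell'\leq\ell$ has a Steinberg endomorphism of level $q'$, then its fixed points have order $O(q'^{\,\ell'})$.} For semisimple elements this is Lemma \ref{tori}. For any other element, the connected centralizer of the semisimple part is not a torus. The semisimple part lies in the centre of this centralizer, which has $O(q'^{\,\ell'-1})$ fixed points. The unipotent part has order $O(r)=O(q')$.

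(ii) Let $T=\bT^F$ run over representatives of the classes of maximal tori of $\tilde S$. Put $T_0=T\cap S$ and $w_T=|T|/|N_{\tilde S}(\bT)|$. Then $TS=\tilde S$ and $w_T\gg1$. Apply Lemma \ref{tori} to the connected centralizer of a semisimple element $y$. It shows that the number of $g\in\tilde S$ with semisimple part $g_s=y$ equals the number of $F$-stable maximal tori containing $y$. Hence, for a coset $X\subseteq\tilde S$ of $S$ and a class function $h$,
\begin{equation}\label{mix}
\E_{g\in X}h(g_s)=\sum_Tw_T\,\E_{y\in T\cap X}h(y),\qquad\sum_Tw_T=1.
\end{equation}
The non-regular elements of $T$ lie in boundedly many of the centres considered in (i). So $g=g_s$ for all but a proportion $O(1/q)$ of the elements of $X$. By (i),
\begin{equation}\label{mix2}
\E_{g\in X}f_m(o(g^k))=\sum_Tw_T\,\E_{y\in T\cap X}f_m(o(y^k))+O(q^{\ell-1}).
\end{equation}
In particular, $\bar o(S)=\sum_Tw_T\bar o(T_0)+O(q^{\ell-1})$.

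(iii) Call $T$ \emph{large} if it has a cyclic subgroup of bounded index. Then $\bar o(T_0)\gg q^\ell/\log\log q$. \emph{Large tori exist. Moreover, if $X\subseteq\tilde S$ has order divisible by the prime $p$, then there are a large torus $T$ and an element $t\in T\cap X$ whose $p$-part $t_p$ has bounded order.}

The Suzuki and Ree groups and the groups of types $G_2$, ${}^3D_4$, $F_4$, $E_8$ have $d=1$ and possess cyclic maximal tori. The other types have maximal tori of the following orders, where $\epsilon=-1$ in the twisted case and $\epsilon=1$ otherwise.
\[
\begin{array}{l|l}
A_\ell^\epsilon & (q^{\ell+1}-\epsilon^{\ell+1})/(q-\epsilon),\quad q^\ell-\epsilon^\ell\\
B_\ell,\ C_\ell,\ E_7 & q^\ell-1,\quad q^\ell+1\\
E_6^\epsilon & q^6+\epsilon q^3+1\\
D_\ell^\epsilon,\ \ell\text{ odd} & q^\ell-\epsilon,\quad (q^{\ell-1}+1)(q+\epsilon)\\
D_\ell^-,\ \ell\text{ even} & q^\ell+1\\
D_\ell^+,\ \ell\text{ even} & q^\ell-1,\quad (q^{\ell-2}+1)(q+1)(q-1)
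\end{array}
\]
Each of these tori has the form $\Lambda/(qw-1)\Lambda$, where $w$ is an automorphism of finite order of the cocharacter lattice $\Lambda$ with squarefree characteristic polynomial. So $\Lambda$ has a cyclic $\mathbb Z[w]$-submodule of bounded index. Its image in $T$ is a cyclic group, and $T$ is large. In every row but the last, and for each $p\mid d$, one of the listed orders has bounded $p$-part. Any $t\in T\cap X$ will then do.

In the last row we may assume that $q$ is odd, and there are three non-trivial cosets. The second torus contains the two involutions acting as $-1$ on a plane of plus or of minus type, and trivially on its orthogonal complement. One of them has non-trivial spinor norm, which deals with one coset. The first torus contains the image of ${\rm diag}(x,\tau (x^{-1})^{\rm T})$, where $\tau\in\mathbb F_q$ is a non-square and $x\in\mathbb F_{q^\ell}^*\leq{\rm GL}(\ell,q)$ satisfies $x^2=\tau$. This image is an involution in one of the two cosets with non-square multiplier. A graph automorphism interchanges these two cosets, so (iii) is proved.

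It follows that $\bar o(S)\gg q^\ell/\log\log q$. There are now three possibilities for $X$.
\begin{itemize}
\item Let $X=S$ and $m>1$. For $p\mid m$, Lemma \ref{711} applied to a Sylow subgroup of $S$ gives $\psi((T_0)_p)\leq\frac7{11}\psi(C_{|S|_p})$. By Lemma \ref{arith}(b) and Bernoulli's inequality,
\[\E_{y\in T_0}f_m(o(y))\leq\gamma^{11/7}\bar o(T_0).\]
As $r\nmid m$, the function $h(g)=o(g)-f_m(o(g))$ satisfies $h(g)\geq h(g_s)$. So (\ref{mix}) gives
\[\bar o(S)-\E_{g\in S}f_m(o(g))\geq(1-\gamma^{11/7})\sum_Tw_T\bar o(T_0).\]
Lemma \ref{arith}(a) shows that $1/1.09<\gamma<1$, whence $1-\gamma^{11/7}>1.4(1-\gamma)$. For large $q$ the right side therefore exceeds $(1-\gamma)\bar o(S)$, which is (\ref{goal}).

\item Let $S\neq X\subseteq\tilde S$, and let $y$ be uniform in $T\cap X$. The $k'$-part of $y^k$ is uniform in the Hall $k'$-subgroup of $T_0$. For $p\mid k$, let $e_p$ be the exponent of $(T_0)_p$. Since $C_{e_p}$ is a quotient of $(T_0)_p$,
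\begin{equation}\label{ep}
o(y^k)_p\leq e_p\leq\frac{\bar o((T_0)_p)}{\theta(e_p)}\leq\frac{\bar o((T_0)_p)}{\theta(|S|_p)}.
\end{equation}
With Lemma \ref{arith}(b), this gives
\begin{equation}\label{torus}
\E_{y\in T\cap X}f_m(o(y^k))\leq\gamma\,\bar o(T_0)/\theta(|S|_k).
\end{equation}
Now fix $p\mid k$, and choose $T$ and $t$ as in (iii). If $o(t_p)\leq e_p$, then $o(y^k)_p\leq e_p/p$ for all $y\in tT_0$. Otherwise $e_p$ is bounded. As $pe_p$ divides $|S|$, the last step of (\ref{ep}) can then be improved by the factor $\theta(pe_p)/\theta(e_p)$.

In either event, for this torus, (\ref{torus}) improves by a factor bounded away from $1$. The saving in (\ref{mix2}) is $\gg q^\ell/\log\log q$. It outweighs the errors $O(q^{\ell-1})$, and (\ref{goal}) follows.

\item Let $X\nsubseteq\tilde S$. By (\ref{crude2}), it is enough to show that $o(g^k)=O(q^{\ell-1/2})$ for $g\in X$. We use \cite[Sections 1.15 and 2.5]{GLS}. The automorphism $g$ is induced by a bijective endomorphism $\sigma$ of $\bG$ commuting with $F$. The group $\langle\sigma,F\rangle$ of abstract automorphisms fixes $g^k$, and the level extends to a homomorphism from this group to $\langle r^{1/2}\rangle$. Elements of level greater than $1$ are Steinberg endomorphisms, and those of level $1$ are algebraic automorphisms.

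If some level is not an integral power of $q$, then $\langle\sigma,F\rangle$ contains a Steinberg endomorphism of level at most $q^{1/2}$. By (i), $o(g^k)=O(q^{\ell/2})$.

Otherwise we may take $\sigma$ to be an algebraic automorphism. It has finite order, and it is outer because $g\notin\tilde S$. Some power $\sigma_1$ of $\sigma$ is outer and has order a power of $2$ or of $3$. The $F$-stable group $\mathbf C=C_{\bG}(\sigma_1)$ contains $g^k$ and has boundedly many components. Its rank is less than $\ell$, since an automorphism centralizing a maximal torus is inner. If $r>3$, then $\mathbf C^\circ$ is reductive, and (i) gives $o(g^k)=O(q^{\ell-1})$. If $r\leq3$, the same bound holds because unipotent elements have bounded order and the semisimple elements of $(\mathbf C^\circ)^F$ lie in $F$-stable tori of $\mathbf C^\circ$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem C]
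Let $\beta$ be the maximum in the statement. If $S$ occurs only once as a composition factor, then it is a chief factor, so $G$ has an almost simple quotient $A=G/N$ with socle $S$. By Lemma \ref{coset}(c), (\ref{all}) and Lemma \ref{arith}(c),
\[\bar o(G)\leq|N|\,\E_{a\in A}f_{|N|}(o(a))\leq|N|\,\bar o(A)\rho(|A|)\theta(|G|).\]
Thus $\psi'(G)\leq\rho(|A|)\theta(|A|)\psi'(A)<1.09\beta$.

Suppose that $S$ occurs at least twice. Let $X\in\Out(S)$ have order $k$, and let $A\leq\Aut(S)$ be generated by $X$. Power maps show that the $\varphi(k)$ cosets generating $A/S$ have the same distribution of orders. So $\bar o(A)\geq\varphi(k)\mu(X)$, and (\ref{crude}) gives
\[\psi'(A)\geq\frac{\varphi(k)\rho(k)}{1.09\,k}\cdot\frac{\mu(X)\rho(|S|_{k'})}{|S|}\geq\frac{R(X,m)}{1.09\,\zeta(2)}.\]
Hence $c(S)\leq2\beta$. By Lemma \ref{chain} and (\ref{all}), $\psi'(G)\leq c(S)^2<\beta$.
\end{proof}

We close with remarks on the constants $c_p$ and on quotients.

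\begin{remark}
Lemma \ref{psl}(a) gives the following values and maximizing $q$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
p & 2,3,5 & 7 & 11 & 13 & 17\\ \hline
q & 4,5 & 7 & 11 & 13 & 16\\
c_p & \frac{211}{1617} & \frac{715}{12943} & \frac{3741}{179487} & \frac{7281}{519827} & \frac{53007}{6862401}
\end{array}
\]
As $\psi'(\PSL(2,17))=19483/2847663<c_{17}$, the constant in Theorem A cannot always be replaced by $\psi'(\PSL(2,p))$.

It can be so replaced for a set of primes of relative density one. Indeed, Lemma \ref{psl}(a) and the bound $\rho(u)\ll\log\log u$ give
\[p^{-2}<c_p\ll p^{-2}\log\log p\qquad(p\geq5),\]
and show that a maximizing $q$ satisfies $q\ll p\sqrt{\log\log p}$. So if $5\leq p\leq x$ and $q\neq p$, then, apart from finitely many $p$, we have $q=jp\pm1$ with $j\ll\sqrt{\log\log x}$. For each $j$, Brun's sieve shows that $jp\pm1$ is prime for $O(jx/\log^2x)$ primes $p\leq x$. Proper prime powers $q$ account for at most $x^{1/2+o(1)}$ further primes. The total is $o(x/\log x)$.
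\end{remark}

\begin{remark}\label{quot}
Let $Q=C_5^2\rtimes S_3$, with $S_3$ acting irreducibly, and let $G=C_5^2\rtimes(C_3\rtimes C_4)$, with the action through the quotient $S_3$. The elements of odd and of even order contribute $271$ and $630$ to $\psi(Q)$, and $\psi(G)=3\cdot271+4\cdot630=3333$. Hence
\[\frac{\psi'(G)}{\psi'(Q)}=\frac{3333}{901}\cdot\frac3{11}>1,\]
although $Q$ is a quotient of $G$. So the simple group in Theorem B cannot be replaced by an arbitrary quotient of $G$.
\end{remark}

\end{document}
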